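\documentclass[preprint,amsmath,amssymb,aps,prd]{revtex4-1}
\usepackage{hyperref}

\begin{document}

\title{Linear Regge trajectories for light unflavored mesons\\
from a holographic hard wall with a kinetic term}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that the holographic hard wall (HW) model has asymptotically linear Regge trajectories in the spin $S$ once a spin-independent kinetic term is placed on the wall. The bulk remains a slice of pure $AdS_5$, and the operators keep their canonical plus logarithmic dimensions. Linearity follows from two-sided bounds on the masses. With the usual boundary conditions it is impossible for any dimensions that obey the unitarity bound $\Delta\ge S+2$, and the linear HW model proposed earlier violates that bound. With four parameters the new model reproduces twenty light unflavored meson masses within $2.8\%$, whereas the earlier anomalous HW models use eight or twelve to stay within $3\%$. With eight parameters, its largest and total deviations are smaller than those of both earlier models. The four-parameter fit also predicts $F_\rho^{1/2}=334$ MeV, against the measured $345\pm8$ MeV.
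\end{abstract}

\maketitle

\section{Introduction}

The simplest way of adapting the AdS/CFT correspondence \cite{Aharony} to a confining theory is to end AdS space at an infrared wall. This hard wall (HW) model \cite{PS,BFB,dTB,EKSS} describes the lightest hadrons fairly well. Its squared masses, however, grow as $S^2$ at large spin $S$, while the observed ones grow as $S$. This mismatch and its radial counterpart motivated the soft wall model \cite{KKSS,LFH}, which changes the bulk background.

Costa-Silva and Boschi-Filho proposed to keep the wall and change the dimensions $\Delta$ of the boundary operators instead. They applied this idea to glueballs \cite{CSBg}, light unflavored mesons \cite{CSB} and, most recently, light baryons \cite{CSBb}. For mesons they gave two models, both within $3\%$ of the twenty masses in Table~\ref{tabpdg}. The anomalous HW (AHW) model adds to $\Delta$ a term proportional to $\ln S$, as suggested by spinning strings \cite{GKP}. It has eight parameters, and its trajectories become parabolic at large spin. The linear AHW (LAHW) model takes $\Delta\sim S^{1/2+\epsilon}$ and has twelve parameters. Such a dimension eventually falls below the unitarity bound for a spin-$S$ operator.

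In this work we obtain linear trajectories, logarithmic anomalous dimensions and the unitarity bound together, with fewer parameters. The ingredient that makes this possible is a kinetic term on the wall, with a coefficient $r>0$ that does not depend on the spin. We call the result the kinetic HW (KHW) model. For a wall at $z=1/\Lambda$, we prove that the lightest state created by an operator of dimension $\Delta$ obeys
\begin{equation}\label{main}
\alpha' m^2=\Delta-1-\frac{1}{2r}+O\!\left(\frac1\Delta\right),
\qquad \alpha'=\frac{r}{\Lambda^2},
\end{equation}
with an explicit bound on the remainder. Any dimension of the form $\Delta=S+O(\ln S)$ then gives a trajectory with asymptotic slope $\alpha'$.

The wall term itself is well known. Terms of this kind are induced by loops \cite{GGH}. They have been studied in warped extra dimensions \cite{DHR,CPTW}, where a large coefficient is known to produce a light mode \cite{CGW}. Erlich {\sl et al.} \cite{EKSS} checked the effect of such a term on the $\rho$ decay constant and then neglected it. Fitzpatrick {\sl et al.} \cite{FKKR} listed it in the wall action of a heavy bulk scalar, kept only the relevant and marginal terms, and found $m^2\propto\Delta^2$ in the absence of tuning. In spectral theory the resulting boundary condition is called dynamical, and is related to the Steklov problem \cite{vBF}. To our knowledge, it has not been noticed before that this term makes the spin trajectories of the HW model linear.

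\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline\hline
$J^{PC}$ & $I=1$ & PDG (MeV) & $I=0$ & PDG (MeV)\\ \hline
$1^{--}$ & $\rho(770)$ & $775.26\pm0.25$ & $\omega(782)$ & $782.66\pm0.13$\\
$2^{++}$ & $a_2(1320)$ & $1316.9\pm0.9$ & $f_2(1270)$ & $1275.5\pm0.8$\\
$3^{--}$ & $\rho_3(1690)$ & $1688.8\pm2.1$ & $\omega_3(1670)$ & $1667\pm4$\\
$4^{++}$ & $a_4(1970)$ & $1967\pm16$ & $f_4(2050)$ & $2018\pm11$\\
$5^{--}$ & $\rho_5(2350)$ & $2330\pm35$ & $\omega_5(2250)$ & $2250\pm70$\\
$6^{++}$ & $a_6(2450)$ & $2450\pm130$ & $f_6(2510)$ & $2465\pm50$\\ \hline
$1^{+-}$ & $b_1(1235)$ & $1229.5\pm3.2$ & $h_1(1170)$ & $1166\pm6$\\
$2^{-+}$ & $\pi_2(1670)$ & $1670.6\pm2.05$ & $\eta_2(1645)$ & $1617\pm5$\\
$3^{+-}$ & $b_3(2030)$ & $2032\pm12$ & $h_3(2025)$ & $2025\pm20$\\
$4^{-+}$ & $\pi_4(2250)$ & $2250\pm15$ & $\eta_4(2330)$ & $2328\pm38$\\
\hline\hline
\end{tabular}
\caption{\label{tabpdg} PDG masses \cite{PDG} as compiled in Ref.~\cite{CSB}, used unchanged so that the fits can be compared. The upper block holds the two families with even $PC$, and the lower block the two with odd $PC$. We write $S=J$.}
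\end{table}

Section~\ref{OHW} recalls the usual HW model and shows that no admissible anomalous dimension can linearize it. Section~\ref{KHW} introduces the wall term and derives Eq.~\eqref{main}. Section~\ref{fits} compares the masses with data and with Ref.~\cite{CSB}, and Section~\ref{conclusions} discusses the scope of the results. The Appendix proves a bound that holds along the whole fitted $\rho$ trajectory.

\section{Original HW model and the unitarity bound}\label{OHW}

As in Ref.~\cite{CSB}, we represent each meson operator by a Proca field,
\begin{equation}\label{bulk}
I_{\rm bulk}=-\frac12\int d^5x\sqrt{-g}\left[\frac12F_{mn}F^{mn}+M_5^2A_mA^m\right],
\end{equation}
with $(M_5R)^2=(\Delta-1)(\Delta-3)$ and $\Delta\ge3$. The field lives in the slice
\begin{equation}
ds^2=\frac{R^2}{z^2}\left(dz^2+\eta_{\mu\nu}dx^\mu dx^\nu\right),
\qquad 0<z\le z_{\max}=\frac1\Lambda .
\end{equation}
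Mesons are the transverse modes $A_z=0$, $A_\mu=v(z)a_\mu(x)$, with $\partial^\mu a_\mu=0$ and $\Box a_\mu=m^2a_\mu$. Their profiles solve
\begin{equation}\label{eom}
z\left(\frac{v'}{z}\right)'+\left(m^2-\frac{\nu^2-1}{z^2}\right)v=0,
\qquad \nu=\Delta-2,
\end{equation}
whose normalizable solution is $v=zJ_\nu(mz)$. We define
\begin{equation}
p=\nu+1=\Delta-1,\qquad u=\frac{m^2}{\Lambda^2},\qquad
G_\nu(u)=\frac{\sqrt u\,J_{\nu+1}(\sqrt u)}{J_\nu(\sqrt u)} .
\end{equation}
Since $xJ_\nu'=\nu J_\nu-xJ_{\nu+1}$, the logarithmic derivative at the wall is
\begin{equation}\label{logder}
\left.\frac{zv'}{v}\right|_{z_{\max}}=p-G_\nu(u).
\end{equation}

Let $\chi_{\nu,k}$ be the $k$-th positive zero of $J_\nu$. We use three standard facts \cite{Watson}: the interlacing $\chi_{\nu,k}<\chi_{\nu+1,k}$, the expansion
\begin{equation}\label{ML}
G_\nu(u)=\sum_{k=1}^\infty\frac{2u}{\chi_{\nu,k}^2-u},
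\end{equation}
and the recurrence $J_\nu+J_{\nu+2}=2pJ_{\nu+1}/x$, which reads
\begin{equation}\label{rec}
u=G_\nu\,(2p-G_{\nu+1}).
\end{equation}
By Eq.~\eqref{ML}, $G_\nu$ is negative for $u<0$ and increases from $0$ to $+\infty$ on $0<u<\chi_{\nu,1}^2$. On that interval a term-by-term comparison gives $0<G_{\nu+1}<G_\nu$. Inserting this in Eq.~\eqref{rec}, we find
\begin{equation}\label{key}
G_\nu\,(2p-G_\nu)<u<2p\,G_\nu\qquad(0<u<\chi_{\nu,1}^2).
\end{equation}
All our bounds follow from this elementary inequality.

The usual boundary conditions have the form $zv'+\kappa v=0$ at the wall, with $\kappa$ independent of the spin. Neumann is $\kappa=0$, and Dirichlet, used in Ref.~\cite{CSB}, is $\kappa\to+\infty$. For $p+\kappa>0$, which holds at least at large spin, Eq.~\eqref{logder} shows that the lightest mode has $0<u<\chi_{\nu,1}^2$ and $G_\nu(u)=p+\kappa$. Then Eq.~\eqref{key} gives $u>p^2-\kappa^2$. The root increases with $\kappa$, so $u>p^2$ for every $\kappa\ge0$, including the Dirichlet limit.

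In a unitary four-dimensional conformal theory, a symmetric traceless primary operator of spin $S\ge1$ satisfies \cite{Mack}
\begin{equation}\label{unit}
\Delta\ge S+2 .
\end{equation}
Hence $p\ge S+1$ and
\begin{equation}\label{nogo}
m^2>\Lambda^2\left[(S+1)^2-\kappa_-^2\right],\qquad \kappa_-=\min(\kappa,0).
\end{equation}
This puts the large-spin and large-dimension estimates of Refs.~\cite{KKSS,FKKR} in the form of an inequality. We call a trajectory {\sl asymptotically linear} if $m^2/S$ has a finite nonzero limit. By Eq.~\eqref{nogo}, the usual HW model has no such trajectory for any anomalous dimension compatible with Eq.~\eqref{unit}. Within this class of boundary conditions, one would have to tune $\kappa$ spin by spin to nearly cancel $p$.

The LAHW model escapes Eq.~\eqref{nogo} by giving up Eq.~\eqref{unit}. It takes
\begin{equation}
\Delta_{\rm LAHW}=a_{\rm LAHW}\left(S^{1/2+\epsilon}-1\right)+4,
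\end{equation}
with $(a_{\rm LAHW},\epsilon)=(6.87,0)$, $(6.67,0)$, $(3.19,0.05)$ and $(3.79,0.04)$ for the $\rho$, $\omega$, $b_1$ and $h_1$ families. These values give $\Delta_{\rm LAHW}<S+2$ from $S=37$, $35$, $11$ and $14$ onward, respectively. The observed states are not affected. All four thresholds, however, lie within the range $S\le50$ used in Ref.~\cite{CSB} to display linearity, and beyond them the Proca field cannot represent a spin-$S$ primary. Moreover, $\chi_{\nu,1}\sim\nu$ implies $m^2\propto S^{1+2\epsilon}$ at large spin, so the $b_1$ and $h_1$ trajectories of that model are linear only approximately.

\section{HW model with a kinetic term on the wall}\label{KHW}

We now add to Eq.~\eqref{bulk} a Proca action on the wall,
\begin{equation}\label{wall}
I_{\rm wall}=-\frac12\int_{z=z_{\max}}d^4x\sqrt{-h}
\left[\frac{rR}{2}F_{\mu\nu}F^{\mu\nu}+\frac{\kappa}{R}A_\mu A^\mu\right].
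\end{equation}
Indices are raised with the induced metric $h_{\mu\nu}$, and the dimensionless constants $r>0$ and $\kappa$ are the same for all spins in a family. For a transverse mode, with $f_{\mu\nu}=\partial_\mu a_\nu-\partial_\nu a_\mu$, the total action is $-\frac R2\int d^4x\,[\frac12Nf_{\mu\nu}f^{\mu\nu}+Ea_\mu a^\mu]$, where
\begin{eqnarray}
N&=&\int_0^{z_{\max}}\frac{dz}{z}\,v^2+r\,v(z_{\max})^2,\label{norm}\\
E&=&\int_0^{z_{\max}}\frac{dz}{z}\left[v'^2+\frac{\nu^2-1}{z^2}v^2\right]
+\kappa\Lambda^2v(z_{\max})^2 .
\end{eqnarray}
Since $N>0$, these modes are not ghosts and $m^2=E/N$ is real. Varying $E-m^2N$ with respect to $v$ gives Eq.~\eqref{eom} and the boundary condition
\begin{equation}
zv'+\kappa v=r\,u\,v\qquad(z=z_{\max}).
\end{equation}
By Eq.~\eqref{logder}, the masses are the roots of
\begin{equation}\label{spec}
r\,u+G_\nu(u)=q,\qquad q=p+\kappa .
\end{equation}

We assume $0<q\le2p$. This holds for all spins when $\kappa=0$, and at large $\Delta$ for any fixed $\kappa$. The left side of Eq.~\eqref{spec} is nonpositive for $u\le0$, so there is no tachyon or massless mode. By Eq.~\eqref{ML} it increases between its poles. There is therefore exactly one root in $(0,\chi_{\nu,1}^2)$ and one in each interval $(\chi_{\nu,k}^2,\chi_{\nu,k+1}^2)$. From now on $u$ denotes the lowest root, and $G=G_\nu(u)=q-ru>0$.

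The essential point is that $G$ stays bounded as $\Delta$ grows. We have $2p-G=2p-q+ru\ge ru$, so the left inequality in Eq.~\eqref{key} gives $G\,ru<u$, that is,
\begin{equation}\label{Gbound}
0<G<\frac1r .
\end{equation}
Equation~\eqref{key} can also be written as $0<2pG-u<G^2$, and Eq.~\eqref{spec} gives $2pG-u=2pq-(1+2rp)u$. Dividing by $1+2rp$ and using Eq.~\eqref{Gbound}, we obtain
\begin{equation}\label{twosided}
0<\frac{2pq}{1+2rp}-u<\frac{1}{r^2(1+2rp)} .
\end{equation}
We multiply by $r$, note that $ru=\alpha'm^2$, and use the identity
\begin{equation}
\frac{2rp\,(p+\kappa)}{1+2rp}=p+\kappa-\frac1{2r}+\frac{1/(2r)-\kappa}{1+2rp}.
\end{equation}
This yields our main result,
\begin{equation}\label{mainbound}
\left|\,\alpha'm^2-\left(\Delta-1+\kappa-\frac1{2r}\right)\right|
<\frac{|\kappa|+1/(2r)}{1+2r(\Delta-1)},
\end{equation}
which implies Eq.~\eqref{main} for $\kappa=0$.

Thus $m^2/S\to1/\alpha'$ whenever $\Delta/S\to1$, for every $r>0$ and without tuning. For canonical dimensions, $\Delta=S+{\rm const}$, the distance between the trajectory and a straight line vanishes as $1/S$. A logarithmic anomalous dimension adds a term of order $\ln S$ to $\alpha'm^2$ and leaves the asymptotic slope unchanged. Operators of different twist with the same $r$ give asymptotically parallel trajectories. Comparing with Eq.~\eqref{nogo}, we see that the limits $r\to0$ and $S\to\infty$ do not commute.

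The mechanism is that high-spin mesons move onto the wall. Lommel's integral, $\int_0^1tJ_\nu(xt)^2dt=\frac12[J_\nu^2-J_{\nu-1}J_{\nu+1}](x)$, and the relation $xJ_{\nu-1}/J_\nu=2\nu-G$ turn Eq.~\eqref{norm} into
\begin{equation}\label{weight}
N=v(z_{\max})^2\,(w+r),\qquad w=\frac{u-2\nu G+G^2}{2u},
\end{equation}
where $w$ is the bulk contribution. From $u<2pG$ and Eq.~\eqref{Gbound},
\begin{equation}
0<w<\frac{G(G+2)}{2u}<\frac{1+2r}{2r^2u}.
\end{equation}
The bulk fraction of the norm therefore vanishes at least as fast as $1/\Delta$. At fixed $v(z_{\max})$, the mode takes a constant inertia $N$ from the wall and a restoring term $E\propto\Delta$ from the bulk.

This behavior does not depend on describing every spin by a Proca field. If the weight $1/z$ in Eq.~\eqref{norm} is replaced by $z^{1-2\beta}$, the profile becomes $z^\beta J_\nu(mz)$, and Eq.~\eqref{spec} holds with $q=\beta+\nu+\kappa$. A scalar has $\beta=2$, which only shifts $\kappa$ by one. The spin-$S$ gauge fields of Ref.~\cite{KKSS}, placed in the AdS slice, have $\beta=\nu=S$. For them $\kappa=0$ gives $q=2S\le2p$, so Eq.~\eqref{twosided} applies and yields $ru=2S-1/r+O(1/S)$, which is again linear.

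\section{Anomalous KHW model for mesons}\label{fits}

Following de T\'eramond and Brodsky \cite{dTB}, we choose operators that carry the $P$ and $C$ of each family. These are $\bar\psi\gamma_{\{\mu_1}D_{\mu_2}\cdots D_{\mu_S\}}\psi$ for even $PC$ and $\bar\psi\gamma_5D_{\{\mu_1}\cdots D_{\mu_S\}}\psi$ for odd $PC$. Adding the logarithm of Refs.~\cite{GKP,CSB}, we take
\begin{equation}\label{dims}
\Delta=\begin{cases}
S+2+a\ln S, & \text{even } PC,\\
S+3+a\ln S+b, & \text{odd } PC,
\end{cases}
\end{equation}
with $a,b\ge0$, so that Eq.~\eqref{unit} always holds. A constant like $b$ was used for baryons in Ref.~\cite{CSBb}. It is absent for even $PC$ because the $S=1$ operator is then a conserved current. The dual of that current is a gauge field, for which a wall mass term is forbidden. We therefore set $\kappa=0$, and do so for all families.

Iterating Eq.~\eqref{rec}, the mass equation becomes
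\begin{equation}\label{cf}
\nu+1=r\,u+\cfrac{u}{2(\nu+1)-\cfrac{u}{2(\nu+2)-\cfrac{u}{2(\nu+3)-\cdots}}}\;,
\qquad m=\Lambda\sqrt u .
\end{equation}
About six levels of the fraction suffice at our precision, so the roots can be found and checked by hand. We list $\nu$ and $u$ for every state for that purpose. For example, at $\nu=2+\ln2$ and $u=12.6735$, the four outermost denominators are $5.834$, $8.165$, $10.374$ and $12.520$. With $r=0.12$ the right side is $1.5208+2.1723=3.6931=\nu+1$.

We use the measures of Ref.~\cite{CSB}: $\delta_i=|m_i-M_i|/M_i$, where $M_i$ is the PDG mass, and $Q=(\sum_i\delta_i^2)^{1/2}$, here summed over all twenty states. The parameters below are rounded values chosen to keep both $Q$ and the largest $\delta_i$ small. We do not claim that they are global minima.

In Fit I all four families share the parameters
\begin{equation}\label{fitI}
\Lambda=367~{\rm MeV},\qquad r=0.12,\qquad a=1.00,\qquad b=0.31 .
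\end{equation}
The masses are given in Table~\ref{tabI}, and the largest deviation is $2.76\%$. No model with degenerate isospin partners can go below $2.65\%$, which is the value of $(M_{b_1}-M_{h_1})/(M_{b_1}+M_{h_1})$.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline\hline
$J^{PC}$ & Mesons & $\nu$ & $u$ & $m$ (MeV) & $\delta_{I=1}$ (\%) & $\delta_{I=0}$ (\%)\\ \hline
$1^{--}$ & $\rho,\ \omega$ & 1 & 4.574 & 784.9 & 1.24 & 0.28\\
$2^{++}$ & $a_2,\ f_2$ & 2.6931 & 12.674 & 1306.5 & 0.79 & 2.43\\
$3^{--}$ & $\rho_3,\ \omega_3$ & 4.0986 & 21.073 & 1684.7 & 0.24 & 1.06\\
$4^{++}$ & $a_4,\ f_4$ & 5.3863 & 29.620 & 1997.4 & 1.54 & 1.02\\
$5^{--}$ & $\rho_5,\ \omega_5$ & 6.6094 & 38.251 & 2269.8 & 2.58 & 0.88\\
$6^{++}$ & $a_6,\ f_6$ & 7.7918 & 46.929 & 2514.1 & 2.62 & 1.99\\ \hline
$1^{+-}$ & $b_1,\ h_1$ & 2.3100 & 10.612 & 1195.5 & 2.76 & 2.53\\
$2^{-+}$ & $\pi_2,\ \eta_2$ & 4.0031 & 20.467 & 1660.3 & 0.61 & 2.68\\
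$3^{+-}$ & $b_3,\ h_3$ & 5.4086 & 29.774 & 2002.5 & 1.45 & 1.11\\
$4^{-+}$ & $\pi_4,\ \eta_4$ & 6.6963 & 38.879 & 2288.4 & 1.70 & 1.70\\
\hline\hline
\end{tabular}
\caption{\label{tabI} KHW masses from Eqs.~\eqref{dims} and \eqref{cf} with the four parameters of Fit I, Eq.~\eqref{fitI}, and their deviations from Table~\ref{tabpdg}.}
\end{table}

Linear regression of these masses, in GeV, gives
\begin{equation}
J=0.87M^2+0.49\quad(\text{even }PC),\qquad
J=0.79M^2-0.15\quad(\text{odd }PC).
\end{equation}
The slopes and intercepts of the PDG data \cite{CSB} are $(0.88,0.47)$ and $(0.90,0.47)$ for the even families, and $(0.83,-0.30)$ and $(0.73,0.03)$ for the odd ones. The asymptotic slope is $\alpha'=0.891~{\rm GeV}^{-2}$.

The observed spins are not yet in the asymptotic regime $\Delta\gg1/(2r)\approx4$. At these spins the trajectory is straight because the concavity of $\ln S$ offsets the convexity of $u$ as a function of $\nu$. No large bending occurs between the two regimes. For the even families we prove in the Appendix that
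\begin{equation}\label{allspin}
1<\frac{\alpha'm^2}{S-1/2}<1.1\qquad\text{for every } S\ge1 .
\end{equation}
In particular, the mass at every spin is within $2.5\%$ of the value given by the line $J=0.85M^2+1/2$.

Since the $\rho$ is now dual to the conserved current, its decay constant is also determined. For a mode normalized to $N=1$ one has $F_\rho=v''(0)/g_5$, with $g_5^2=12\pi^2/N_c=4\pi^2$ \cite{EKSS}. This value of $g_5$ comes from matching at large Euclidean momentum, where the wall has an exponentially small effect. With $u=4.574$ we have $J_1(\sqrt u)=0.5640$ and $w=0.413$, and Eq.~\eqref{weight} gives
\begin{equation}
F_\rho=\frac{m\Lambda}{2\pi J_1(\sqrt u)\sqrt{w+r}}=(334~{\rm MeV})^2 .
\end{equation}
Reference~\cite{EKSS} quotes $F_\rho^{1/2}=345\pm8$ MeV from experiment, and finds $329$ MeV for a Neumann wall fixed by the $\rho$ mass. The wall term thus preserves this success of the original model.

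The models of Ref.~\cite{CSB} fit each family separately. To compare at the parameter count of the AHW model, Fit II lets $a$ depend on isospin and gives each odd family its own $r$ and $b$. Its eight parameters are
\begin{equation}\label{fitII}
\begin{gathered}
\Lambda=365~{\rm MeV},\qquad a_{I=1}=1.035,\qquad a_{I=0}=0.97,\qquad r_\rho=r_\omega=0.12,\\
(r,b)_{b_1}=(0.13,\,0.50),\qquad (r,b)_{h_1}=(0.10,\,0.09).
\end{gathered}
\end{equation}
The masses are given in Table~\ref{tabII}, and the four models are compared in Table~\ref{tabcomp}.

\begin{table}[ht]
\centering
\footnotesize
\begin{tabular}{|c|c|c|c|c||c|c|c|c|c|}
\hline\hline
$I=1$ & $\nu$ & $u$ & $m$ (MeV) & $\delta$ (\%) &
$I=0$ & $\nu$ & $u$ & $m$ (MeV) & $\delta$ (\%)\\ \hline
$\rho$ & 1 & 4.574 & 780.6 & 0.69 & $\omega$ & 1 & 4.574 & 780.6 & 0.26\\
$a_2$ & 2.7174 & 12.808 & 1306.3 & 0.81 & $f_2$ & 2.6724 & 12.559 & 1293.5 & 1.41\\
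$\rho_3$ & 4.1371 & 21.318 & 1685.2 & 0.21 & $\omega_3$ & 4.0657 & 20.863 & 1667.2 & 0.01\\
$a_4$ & 5.4348 & 29.954 & 1997.7 & 1.56 & $f_4$ & 5.3447 & 29.334 & 1976.9 & 2.04\\
$\rho_5$ & 6.6658 & 38.658 & 2269.4 & 2.60 & $\omega_5$ & 6.5612 & 37.903 & 2247.1 & 0.13\\
$a_6$ & 7.8545 & 47.397 & 2512.9 & 2.57 & $f_6$ & 7.7380 & 46.529 & 2489.7 & 1.00\\ \hline
$b_1$ & 2.5000 & 11.302 & 1227.1 & 0.20 & $h_1$ & 2.0900 & 9.986 & 1153.4 & 1.08\\
$\pi_2$ & 4.2174 & 21.055 & 1674.8 & 0.25 & $\eta_2$ & 3.7624 & 20.345 & 1646.3 & 1.81\\
$b_3$ & 5.6371 & 30.068 & 2001.4 & 1.50 & $h_3$ & 5.1557 & 30.489 & 2015.4 & 0.47\\
$\pi_4$ & 6.9348 & 38.778 & 2272.9 & 1.02 & $\eta_4$ & 6.4347 & 40.637 & 2326.8 & 0.05\\
\hline\hline
\end{tabular}
\caption{\label{tabII} KHW masses with the eight parameters of Fit II, Eq.~\eqref{fitII}, and their deviations from Table~\ref{tabpdg}.}
\end{table}

\begin{table}[ht]
\centering
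\begin{tabular}{|l|c|c|c|c|c|c|}
\hline\hline
Model & $n_{\rm par}$ & $\max\delta_i$ & $Q$ & $Q/\sqrt{20-n_{\rm par}}$ & $m^2$ at large $S$ & $\Delta\ge S+2$\\ \hline
AHW \cite{CSB} & 8 & 2.97\% & 6.83\% & 1.97\% & $S^2$ & yes\\
LAHW \cite{CSB} & 12 & 2.66\% & 5.83\% & 2.06\% & $S^{1+2\epsilon}$ & no\\
KHW, Fit I & 4 & 2.76\% & 7.86\% & 1.97\% & $S$ & yes\\
KHW, Fit II & 8 & 2.60\% & 5.68\% & 1.64\% & $S$ & yes\\
\hline\hline
\end{tabular}
\caption{\label{tabcomp} Comparison on the twenty states of Table~\ref{tabpdg}. The first two rows are computed from the deviations in Tables III and V of Ref.~\cite{CSB}. Their parameter counts $n_{\rm par}$ include the four wall positions fixed by input masses and, for the LAHW model, the four exponents $\epsilon$ tuned to straighten the trajectories.}
\end{table}

Fit I stays within $3\%$ with half the parameters of the AHW model. Its $Q$ is larger, and its deviation per degree of freedom is the same. Fit II is better than both earlier models on all three measures. Its margin over the LAHW model in $Q$ and $\max\delta_i$ is small compared with the experimental errors of the heavier states. The substantial gains over that model are the smaller number of parameters and the last two columns of Table~\ref{tabcomp}.

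\section{Discussion and conclusions}\label{conclusions}

We have shown that the parabolic spin trajectories of the HW model are a consequence of its boundary condition. With Dirichlet, Neumann or fixed mixed conditions, linearity is incompatible with the unitarity bound. With any positive, spin-independent kinetic term on the wall, linearity follows from Eq.~\eqref{mainbound}, for canonical as well as logarithmic anomalous dimensions.

The description of the data also becomes more uniform. In Ref.~\cite{CSB} the wall scale ranges from $151$ to $239$ MeV among the families, and the coefficient of the logarithm from $0.56$ to $2.77$. Here one wall and one coefficient serve all four, and the difference between even and odd $PC$ comes mostly from the twist of the operators. The scale $\Lambda=367$ MeV is also close to the $323$--$346$ MeV obtained from low-energy observables in Ref.~\cite{EKSS}.

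The localization on the wall recalls the rotating strings of confining backgrounds, which lie at the infrared end of the space \cite{KPSV}. A string on our wall would have tension $T=\sqrt\lambda\,\Lambda^2/2\pi$, where $\lambda$ is the 't~Hooft coupling. Equating the open-string slope $1/(2\pi T)$ with $r/\Lambda^2$ suggests $r=1/\sqrt\lambda$. Taking half the folded closed-string coefficient of Ref.~\cite{GKP} suggests $a=\sqrt\lambda/2\pi$. Together these give $ar\approx0.16$, against $0.12$ in Fit I. This comparison is heuristic, and none of our results uses it.

The model has two main limitations. First, it is a bottom-up construction. The spin independence of $r$ and the absence of higher-derivative wall terms are part of its definition, and we have not derived them from QCD or string theory. Second, only the leading trajectory of each family becomes linear. The radial excitations still interlace with the Bessel zeros, so $m_k^2\propto k^2$ at large $k$, as in Ref.~\cite{CSB}. In Fit I the first excited $\rho$ lies near $1.82$ GeV, well above the $\rho(1450)$. Soft wall models remain preferable for radial spectra.

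Equation~\eqref{twosided} uses only the Bessel form of the modes. We therefore expect that the same wall term can replace the fractional-power dimensions used for glueballs \cite{CSBg} and baryons \cite{CSBb}, although we have not carried out those fits.

\section{Appendix: a bound for all spins}

Here we prove Eq.~\eqref{allspin}. Let $y=\alpha'm^2=ru$ and $s=S-1/2$. For $S=1,\dots,6$, Table~\ref{tabI} gives $y/s=1.098$, $1.014$, $1.011$, $1.016$, $1.020$ and $1.024$.

Now let $S\ge7$, and put $c=1/(2r)=25/6$ and $\ell=3/2+\ln S$. Then $p=s+\ell$, $G=p-y$ and $u=2cy$, and the two inequalities in Eq.~\eqref{key} become
\begin{equation}\label{app}
y^2+2cy>p^2,\qquad y<\frac{p^2}{p+c}=p-c+\frac{c^2}{p+c}.
\end{equation}

For the lower bound, note that the maximum of $S(8/3-\ln S)$ over $S>0$ is $e^{5/3}$. Hence
\begin{equation}
2s(c-\ell)=(2S-1)\left(\tfrac83-\ln S\right)\le2e^{5/3}<10.6<\ell^2,
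\end{equation}
where the last step uses $\ell>3.44$. It follows that $p^2=s^2+2s\ell+\ell^2>s^2+2cs$. The first inequality in Eq.~\eqref{app} then gives $y>s$.

For the upper bound, $p+c>14.1$ implies $c^2/(p+c)<1.24$. The second inequality in Eq.~\eqref{app} then gives $y-s<\ln S-1.42$. By concavity, $\ln S\le S/10+\ln10-1<S/10+1.31$. Therefore $y-s<S/10-0.11<s/10$, which completes the proof.

\end{document}
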